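\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\scp}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Light Cone of the Fibonacci XY Chain]{Anomalous Lieb-Robinson Bounds for the Fibonacci XY Chain: A Correction and a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The main theorem of Damanik, Lemm, Lukic and Yessen \cite{DLLY} states that commutators in the Fibonacci XY chain decay exponentially in $|x|-v|t|^\al$ whenever $\al$ exceeds the one-body upper transport exponent $\al_u^+$. We show that this cannot be proved as stated: with a fixed exponential rate, the bound is false for every $\al<1$. The light cone $|x|\le v|t|^\al$ is nevertheless correct. We give a short, self-contained proof of a corrected bound, valid for all couplings, all phases and all $\al>\al_u^+$. It implies every true case of the original statement, and its tail exponent is optimal. The proof uses no transfer matrices and no trace map. It needs only the definition of $\al_u^+$ and the linear recurrence of the Fibonacci sequence, and it extends to almost every Sturmian frequency.
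\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Lieb-Robinson (LR) bound \cite{LR72,NS06} limits how fast a local disturbance can spread through a quantum spin system. In its usual form, it bounds the commutator of two observables at distance $|x|$ and time difference $t$ by a multiple of $e^{-\mu(|x|-v|t|)}$. An inhomogeneous field can slow the spreading down. For the XY chain in a random field, Hamza, Sims and Stolz \cite{HSS} obtained a disorder-averaged bound with $v=0$. For the Fibonacci field, Damanik, Lemm, Lukic and Yessen \cite{DLLY-PRL,DLLY} stated the intermediate bound $e^{-\mu(|x|-v|t|^\al)}$ for all $\al$ above the upper transport exponent $\al_u^+$ of the one-body operator. Their argument combines the transfer matrix method of \cite{DT07,DT08}, the phase analysis of \cite{D05}, and the results of \cite{DGY} on the hyperbolic dynamics of the trace map.

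Our aim is a simpler proof, but the statement has to be changed first. \emph{We do not prove the main theorem of \cite{DLLY} in its literal form, because that form is false.} A rate $\mu$ that does not depend on $t$ is incompatible with $\al<1$ (Theorem \ref{thm:second}), and $\al_u^+<1$ for coupling $\lam\ge 8$. We prove instead a bound with the same hypotheses and the same light cone, but with a slower tail (Theorem \ref{thm:first}). We also show that the exponent of this tail cannot be improved (Theorem \ref{thm:sharp}).

The idea is as follows. If $\al>\al_u^+$, then by definition a particle is very unlikely to cross the first $T^\al$ sites within time $T$. This block of the field is therefore a barrier, and it remains one wherever it occurs. In the Fibonacci sequence it recurs with gaps of order $T^\al$, so a signal that travels a distance $|x|$ has to cross about $|x|/T^\al$ copies of it. The proof of Theorem \ref{thm:first} consists of Sections \ref{sect:onebody}, \ref{sect:first} and \ref{sect:key}, and quotes no result about the Fibonacci Hamiltonian.

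The individual tools are known. Boxes with a small Green function serve as barriers in localization theory, for instance in \cite{B13}. The closest precedent is the work of Jitomirskaya and Liu \cite{JL}, who use one such box to bound transport exponents without transfer matrices. What appears to be new here is to obtain the barrier \emph{from} the transport exponent and then to repeat it, so that $\al_u^+$ never has to be computed.

\section{Main Results}

\subsection{The Model}
Let $\phi=(1+\sqrt5)/2$ and $\rho=\phi^{-1}$. For a coupling $\lam>0$ and a phase $\om\in\R/\Z$, the Fibonacci field is
\[
V_m=V_m(\om)=\lam\,\chi_{[1-\rho,1)}(m\rho+\om \bmod 1).
\]
Note that $V_{r+m}(\om)=V_m(\om+r\rho)$. The isotropic XY chain on $(\mathbb{C}^2)^{\otimes n}$ is
\[
H_n^{XY}=\sum_{j=1}^{n-1}h_j+\sum_{j=1}^nV_j\sigma_j^z,\qquad
h_j=-(\sigma_j^x\sigma_{j+1}^x+\sigma_j^y\sigma_{j+1}^y),
\]
where $\sigma_j^{x,y,z}$ are the Pauli matrices at site $j$. We write $\cA_J$ for the observables supported in $J\subset\{1,\dots,n\}$, and $\tau_t^n(A)=e^{itH_n^{XY}}Ae^{-itH_n^{XY}}$.

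The one-body operator $H=H(\om)$ acts on $\ell^2(\{1,2,\dots\})$ by
\[
(Hu)(m)=u(m+1)+u(m-1)+V_m u(m),\qquad u(0)=0.
\]
Its restriction to $\{1,\dots,n\}$ is $H_n$, and we put $H_\infty=H$. These operators are real symmetric and have norm at most $K=\lam+2$. We denote the canonical basis by $\{\de_m\}$ and the projection onto the sites $\ge m$ by $\Pi_m$. The letters $C,c$ stand for positive constants that may change from line to line.

\begin{defn}
Let $P(N,t)=\sum_{m>N}|\scp{\de_m}{e^{-itH}\de_1}|^2$. The \textbf{upper transport exponent} is
\[
\al_u^+=\sup\Big\{\beta\ge0:\ \limsup_{t\to\infty}\frac{\log P(t^\beta-1,t)}{\log t}>-\infty\Big\}.
\]
\end{defn}

Thus $\al_u^+$ is the least nonnegative number such that $P(t^\beta-1,t)$ decays faster than every power of $t$ for all $\beta>\al_u^+$. Since $\Pi_mH^l\de_1=0$ for $l\le m-2$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
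\|\Pi_me^{-itH}\de_1\|\le\frac{(Kt)^{m-1}}{(m-1)!},
\end{equation}
and so $\al_u^+\le1$. In the statements below, $\al_u^+$ may be computed at any one phase; see Corollary \ref{cor:phase}.

\subsection{Anomalous Lieb-Robinson Bounds}

\begin{defn}[\cite{DLLY}]\label{defn:LR}
Fix $\lam$ and $\om$, and let $\al\ge0$. The property $LR(\al)$ means that, for some $C_0,\mu>0$ and $v\ge0$,
\begin{equation}\label{eq:LR}
\|[\tau_t^n(A),B]\|\le C_0\|A\|\|B\|\,e^{-\mu(|j'-j|-vt^\al)}
\end{equation}
whenever $1\le j<j'\le n$, $t>0$, $A\in\cA_{\{j\}}$ and $B\in\cA_{\{j',\dots,n\}}$.
\end{defn}

The main theorem of \cite{DLLY} asserts that $\al>\al_u^+$ implies $LR(\al)$. The following theorem replaces it.

\begin{thm}[First main result]\label{thm:first}
Let $\lam>0$ and $\al>\al_u^+$. There is $\mu>0$ such that
\begin{equation}\label{eq:main}
\|[\tau_t^n(A),B]\|\le32\|A\|\|B\|\exp\Big(\frac tT-\mu\,\frac{|j'-j|}{T^\al}\Big)
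\end{equation}
for all phases $\om$, all $1\le j<j'\le n$, all $A\in\cA_{\{1,\dots,j\}}$ and $B\in\cA_{\{j',\dots,n\}}$, all $t>0$ and all $T\ge1$.
\end{thm}

\begin{rmk}\label{rmk:T}
The time scale $T$ is a free parameter.
\begin{enumerate}
\item[(i)] For $t\ge1$, the choice $T=t$ gives, with $v=1/\mu$,
\begin{equation}\label{eq:corrected}
\|[\tau_t^n(A),B]\|\le32\|A\|\|B\|\,e^{-\mu t^{-\al}(|j'-j|-vt^\al)}.
\end{equation}
This is \eqref{eq:LR} with the rate $\mu t^{-\al}$ in place of $\mu$, and with $A$ allowed to act on the whole left part of the chain.
\item[(ii)] The choice $T=1$ gives $LR(1)$.
\item[(iii)] Let $\al<1$ and $d=|j'-j|\le2t/\mu$. If $T^{1-\al}=2t/(\mu d)$, the exponential in \eqref{eq:main} equals $\exp\big(-(\mu d/(2t^\al))^{1/(1-\al)}\big)$. Fronts of this shape were found for one-body wavepackets, numerically and by a physical argument, in \cite{Z01}.
\end{enumerate}
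\end{rmk}

The next result shows that a correction is unavoidable.

\begin{thm}[Second main result]\label{thm:second}
For every $\lam>0$ and every phase, $LR(\al)$ holds if and only if $\al\ge1$.
\end{thm}

To measure how much of \eqref{eq:LR} survives, let $0<\kappa\le1$. We define $LR_\kappa(\al)$ as in Definition \ref{defn:LR}, with \eqref{eq:LR} replaced by
\[
\|[\tau_t^n(A),B]\|\le C_0\|A\|\|B\|\,e^{-\mu(|j'-j|-vt^\al)^\kappa}\qquad\text{if }|j'-j|\ge vt^\al.
\]
The left side is always at most $2\|A\|\|B\|$, so $LR_1(\al)$ is equivalent to $LR(\al)$.

\begin{thm}[Sharpness]\label{thm:sharp}
Let $\lam>0$, $0<\al<1$ and $0<\kappa\le1$, and put
\[
\gamma=\frac{\al(1-\kappa)}{1-\al\kappa}.
\]
If $\gamma>\al_u^+$, then $LR_\kappa(\al)$ holds. Conversely, if $LR_\kappa(\al)$ holds, then $\gamma\ge\al_u^+$.
\end{thm}

We have $\gamma<\al$, and $\gamma\to\al$ as $\kappa\to0$. Hence both the main theorem of \cite{DLLY} and the converse proved there hold with ``$LR_\kappa(\al)$ for some $\kappa>0$'' in place of ``$LR(\al)$''. For $\al_u^+<\al<1$, the threshold is $\kappa=(\al-\al_u^+)/(\al(1-\al_u^+))$. We do not decide what happens at the threshold itself.

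\subsection{Discussion}
Theorem \ref{thm:second} contradicts the main theorem of \cite{DLLY} whenever $\al_u^+<1$. The following known estimate shows that this case occurs.

\begin{prop}[\cite{DT07,DT08}]\label{prop:DT}
Let $\lam\ge8$ and $\xi=\frac12\big(\lam-4+\sqrt{(\lam-4)^2-12}\big)$. Then $\al_u^+\le2\log\phi/\log\xi<1$.
\end{prop}

For example, $\lam=8$ and $\al=0.9$ give a counterexample. The proposition is also recorded in \cite[Section 2.3]{DLLY}. Since \cite{DT08} works on the whole line, we include the passage to the half-line in Section \ref{sect:sharp}.

The error can be located in Step 3 of \cite[Section 6.6]{DLLY} (we refer to the arXiv version). The estimate reached before that step decays like $(1+\de)^{-F_{M_1-M_0}}$, where $F_l$ is the $l$-th Fibonacci number, $F_{M_1}\asymp|j'-j|$ and $F_{M_0}\asymp t^\al$. It is then bounded by a multiple of $e^{-\mu'(F_{M_1}-F_{M_0})}$. However, $F_{M_1-M_0}$ is comparable to the quotient $F_{M_1}/F_{M_0}$, and not to the difference. With the quotient, one arrives at \eqref{eq:corrected} with an additional power of $t$ in front. So Theorem \ref{thm:first} also contains the bound that the argument of \cite{DLLY} leads to once this step is repaired.

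\subsection{Phase Independence of the Transport Exponent}
The proof has the following by-product. Its analogue for time-averaged exponents on the whole line was obtained in \cite{DGY} from the trace map.

\begin{cor}\label{cor:phase}
For every $\lam>0$, the exponent $\al_u^+$ does not depend on $\om$.
\end{cor}

\section{Reduction to One-Body Dynamics}\label{sect:onebody}

\subsection{The Jordan-Wigner Transformation}
Following \cite{LSM}, put
\[
a_j=\tfrac12(\sigma_j^x-i\sigma_j^y),\qquad c_j=\sigma_1^z\cdots\sigma_{j-1}^za_j\in\cA_{\{1,\dots,j\}}.
\]
The $c_j$ satisfy the canonical anticommutation relations. In particular, $X=\sum_kf(k)c_k$ obeys $X^*X+XX^*=\|f\|_2^2$, and so $\|X\|\le\|f\|_2$. Moreover,
\[
\sigma_j^z=2c_j^*c_j-1,\qquad h_j=2(c_j^*c_{j+1}+c_{j+1}^*c_j).
\]
It follows that $[H_n^{XY},c_x]=-2\sum_k(H_n)_{x,k}c_k$. Integrating gives the standard formula (compare \cite{HSS})
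\begin{equation}\label{eq:free}
\tau_t^n(c_x)=\sum_{k=1}^n\scp{\de_k}{e^{-2itH_n}\de_x}\,c_k.
\end{equation}

\subsection{Commutators and One-Body Amplitudes}
Part (a) of the next lemma uses the familiar device of removing one bond; see \cite[Corollary 3.4]{HSS} and \cite{GL}. Part (b) is a variant of a lemma in \cite[Section 4]{DLLY}.

\begin{lm}\label{lm:reduction}
Let $t>0$.
\begin{enumerate}
\item[(a)] If $1\le j<j'\le n$, $A\in\cA_{\{1,\dots,j\}}$ and $B\in\cA_{\{j',\dots,n\}}$, then
\[
\|[\tau_t^n(A),B]\|\le8\|A\|\|B\|\sum_{x\in\{j,j+1\}}\int_0^{2t}\|\Pi_{j'}e^{-isH_n}\de_x\|\dd s.
\]
\item[(b)] If $m\ge2$, then $|\scp{\de_m}{e^{-itH}\de_1}|\le\sup_{n\ge m}\|[\tau_{t/2}^n(a_1),a_m^*]\|$.
\end{enumerate}
\end{lm}

\begin{proof}
(a) Let $H'=H_n^{XY}-h_j$ and $W_t=e^{itH_n^{XY}}e^{-itH'}$. Then $\tau_t^n(A)=W_tA'W_t^*$, where $A'=e^{itH'}Ae^{-itH'}$ lies in $\cA_{\{1,\dots,j\}}$ and therefore commutes with $B$. Since $\frac{\mathrm d}{\mathrm ds}W_s^*BW_s=-iW_s^*[\tau_s^n(h_j),B]W_s$, we get
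\[
\|[\tau_t^n(A),B]\|=\|[A',W_t^*BW_t-B]\|\le2\|A\|\int_0^t\|[\tau_s^n(h_j),B]\|\dd s.
\]
The terms with $k<j'$ in \eqref{eq:free} commute with $B$. Hence
\[
\|[\tau_s^n(c_x),B]\|\le2\|B\|\,\|\Pi_{j'}e^{-2isH_n}\de_x\|,
\]
and the same bound holds for $c_x^*$. The formula for $h_j$ and the Leibniz rule now give
\[
\|[\tau_s^n(h_j),B]\|\le8\|B\|\sum_{x\in\{j,j+1\}}\|\Pi_{j'}e^{-2isH_n}\de_x\|,
\]
and (a) follows by a change of variables.

(b) Let $\Omega$ be the state with all spins down. Then $c_k\Omega=0$ for all $k$, and $a_m^*\Omega=\pm c_m^*\Omega$. Since $a_1=c_1$, formula \eqref{eq:free} gives
\[
\scp{\Omega}{[\tau_{t/2}^n(a_1),a_m^*]\Omega}=\pm\scp{\de_m}{e^{-itH_n}\de_1}.
\]
Now let $n\to\infty$ and use that $H_n$, extended by zero, converges strongly to $H$.
\end{proof}

\subsection{Green Functions}
From now on, $z=E+i\eps$ with $E\in\R$ and $\eps>0$. For $n\le\infty$ we have $\|(H_n-z)^{-1}\|\le\eps^{-1}$ and
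\begin{equation}\label{eq:laplace}
(H_n-z)^{-1}=i\int_0^\infty e^{itz}e^{-itH_n}\dd t.
\end{equation}
In particular, the half-line Green function $g_\om(m,z)=\scp{\de_m}{(H(\om)-z)^{-1}\de_1}$ satisfies
\begin{equation}\label{eq:gbound}
|g_\om(m,z)|\le\int_0^\infty e^{-\eps t}\,|\scp{\de_m}{e^{-itH(\om)}\de_1}|\dd t.
\end{equation}

\section{Proof of the Second Main Result}

This section is not used in the proof of Theorem \ref{thm:first}. Let
\[
\Phi_m(z,\om)=\begin{pmatrix}z-V_m(\om)&-1\\1&0\end{pmatrix}\cdots\begin{pmatrix}z-V_1(\om)&-1\\1&0\end{pmatrix}.
\]
We need the uniform vanishing of the Lyapunov exponent, due to Damanik and Lenz.

\begin{prop}[{\cite[Lemma 4.1]{DL}}]\label{prop:DL}
Let $\lam>0$, and let $E$ belong to the spectrum of the Fibonacci Hamiltonian on $\ell^2(\Z)$. Then
\[
\lim_{L\to\infty}\frac1L\max_\om\log\|\Phi_L(E,\om)\|=0.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:second}]
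For $\al\ge1$ we have $t\le1+t^\al$, so $LR(\al)$ follows from Remark \ref{rmk:T}(ii).

Suppose that $LR(\al)$ holds at the phase $\om$ with $\al<1$. By Lemma \ref{lm:reduction}(b) and \eqref{eq:gbound}, for all $m\ge2$ and $\eps>0$,
\[
|g_\om(m,z)|\le C_0e^{-\mu(m-1)}\int_0^\infty e^{-\eps t+\mu v(t/2)^\al}\dd t=C_\eps e^{-\mu m}.
\]
The constant $C_\eps$ is finite because $\al<1$, and the rate $\mu$ does not depend on $\eps$. The equation $(H-z)g_\om=\de_1$ says that
\[
\begin{pmatrix}g_\om(m+1,z)\\g_\om(m,z)\end{pmatrix}=\Phi_m(z,\om)\begin{pmatrix}g_\om(1,z)\\-1\end{pmatrix}.
\]
The last vector has norm at least $1$, and $\|\Phi_m^{-1}\|=\|\Phi_m\|$ because $\det\Phi_m=1$. Hence
\begin{equation}\label{eq:growth}
\|\Phi_m(E+i\eps,\om)\|\ge\frac{e^{\mu m}}{2C_\eps}\qquad(m\ge2,\ E\in\R,\ \eps>0).
\end{equation}

Now take $E$ as in Proposition \ref{prop:DL}, and choose $L$ so that $\|\Phi_L(E,\om')\|<e^{\mu L/2}$ for all $\om'$. As $\om'$ varies, $\Phi_L(\cdot,\om')$ runs through finitely many polynomials. So there is $\eps>0$ for which the same inequality holds at $E+i\eps$ for all $\om'$. Multiplying $k$ such matrices, we get $\|\Phi_{kL}(E+i\eps,\om)\|\le e^{\mu kL/2}$. For large $k$ this contradicts \eqref{eq:growth}.
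\end{proof}

\section{Proof of the First Main Result}\label{sect:first}

\subsection{Barriers from the Transport Exponent}

\begin{defn}
Let $0<\eps\le\frac12$. An integer $N\ge1$ is a \textbf{barrier length} for $\eps$ if for each $E\in\R$ there is a phase $\om'$ with
\[
|g_{\om'}(N,E+i\eps)|\le\eps^4.
\]
\end{defn}

The freedom to let $\om'$ depend on $E$ is needed only in Section \ref{sect:sharp}.

\begin{lm}\label{lm:exist}
Suppose that $\al>\al_u^+$ at some phase $\om'$. Then $N=\lceil\eps^{-\al}\rceil$ is a barrier length for $\eps$, for all sufficiently small $\eps$.
\end{lm}

\begin{proof}
Fix $\beta\in(\al_u^+,\al)$ and $p>5/\al$. We claim that
\[
|\scp{\de_N}{e^{-itH(\om')}\de_1}|\le CN^{-p}\qquad\text{for }0\le t\le N^{1/\beta},
\]
with $C$ independent of $N$. For $t\le N^{1/2}$ this follows from \eqref{eq:taylor}. For $N^{1/2}\le t\le N^{1/\beta}$ we have $N>t^\beta-1$, so the left side is at most $P(t^\beta-1,t)^{1/2}\le Ct^{-2p}\le CN^{-p}$. This proves the claim. For $t>N^{1/\beta}$ we bound the amplitude by $1$. Then \eqref{eq:gbound} gives, for all $E$,
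\[
|g_{\om'}(N,z)|\le\eps^{-1}\big(CN^{-p}+e^{-\eps N^{1/\beta}}\big)\le C\eps^{\al p-1}+\eps^{-1}\exp(-\eps^{1-\al/\beta}).
\]
The right side is $o(\eps^4)$ as $\eps\to0$.
\end{proof}

\subsection{Key Result: LR Bounds from Barriers}

\begin{thm}[Key result]\label{thm:key}
Let $N$ be a barrier length for $\eps\in(0,\frac12]$. Then
\[
\|[\tau_t^n(A),B]\|\le32\|A\|\|B\|\,e^{2\eps t}\,2^{-|j'-j|/(19N)}
\]
for all $\om$, all $1\le j<j'\le n$, all $A\in\cA_{\{1,\dots,j\}}$ and $B\in\cA_{\{j',\dots,n\}}$, and all $t>0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Choose $\eps_0\le\frac12$ so that Lemma \ref{lm:exist} applies to all $\eps\le\eps_0$. Apply Theorem \ref{thm:key} with $\eps=\eps_0/T$ and $N=\lceil\eps^{-\al}\rceil\le2\eps_0^{-\al}T^\al$. This gives \eqref{eq:main} with $\mu=\eps_0^\al(\log2)/38$.
\end{proof}

\section{Proof of the Key Result}\label{sect:key}

\subsection{Strategy of Proof}
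We first show that the resolvent loses a factor $\eps$ across each copy of a barrier, whatever the field is elsewhere. We then show that copies occur with gaps of order $N$. Finally, Plancherel's theorem turns the resolvent bound into a time-integrated bound on the propagator. Because Lemma \ref{lm:reduction}(a) already contains a time integral, nothing more is needed.

\subsection{Crossing One Barrier}
Let $1\le x\le r<n\le\infty$ and $u=(H_n(\om)-z)^{-1}\de_x$. The shifted tail $w(m)=u(r+m)$, $m\ge1$, solves $(H_{n-r}(\om+r\rho)-z)w=-u(r)\de_1$. Thus
\begin{equation}\label{eq:tail}
u(r+\cdot)=-u(r)\,(H_{n-r}(\om+r\rho)-z)^{-1}\de_1.
\end{equation}
For $n=\infty$ and $x=1$, this reads
\begin{equation}\label{eq:product}
g_\om(r+m,z)=-g_\om(r,z)\,g_{\om+r\rho}(m,z)\qquad(r,m\ge1).
\end{equation}

\begin{lm}\label{lm:cross}
Let $0<\eps\le\frac12$ and $|g_{\om'}(N,z)|\le\eps^4$. Suppose that $1\le x\le r$, that $r+N<n$, and that
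\begin{equation}\label{eq:copy}
V_{r+m}(\om)=V_m(\om')\qquad\text{for }1\le m\le N.
\end{equation}
Then $u=(H_n(\om)-z)^{-1}\de_x$ satisfies $\|\Pi_{r+N+1}u\|\le\eps|u(r)|$.
\end{lm}

\begin{proof}
Write $g=g_{\om'}(\cdot,z)$ and $\tilde H=H_{n-r}(\om+r\rho)$. By \eqref{eq:product}, we have $|g(N+1)|\le\eps^{-1}|g(N)|\le\eps^3$. The potentials of $\tilde H$ and $H(\om')$ agree on $\{1,\dots,N\}$, so the truncation $f=\sum_{m=1}^Ng(m)\de_m$ satisfies
\[
(\tilde H-z)f=\de_1-g(N+1)\de_N+g(N)\de_{N+1}.
\]
Since $\Pi_{N+1}f=0$, we obtain
\[
\|\Pi_{N+1}(\tilde H-z)^{-1}\de_1\|\le\|(\tilde H-z)^{-1}\de_1-f\|\le\eps^{-1}(\eps^3+\eps^4)\le\eps.
\]
The claim now follows from \eqref{eq:tail}.
\end{proof}

\subsection{Linear Recurrence}
The next lemma is the only place where the proof uses the particular form of the field. Up to the constant it goes back to Morse and Hedlund \cite{MH}; we include a proof.

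\begin{lm}\label{lm:recur}
Let $\om,\om'$ be phases and $N\ge1$. Among any $18N$ consecutive integers there is an $r$ that satisfies \eqref{eq:copy}.
\end{lm}

\begin{proof}
Let $q\ge1$, and let $p$ be the integer nearest to $q\rho$. Then $(p-q\rho)(p+q\phi)=p^2+pq-q^2$ is a nonzero integer, and $|p+q\phi|\le\sqrt5\,q+\frac12\le3q$. Thus $\operatorname{dist}(q\rho,\Z)\ge1/(3q)$. Consequently, the points $-m\rho$, $1\le m\le N+1$, cut $\R/\Z$ into half-open arcs of length at least $1/(3N)$. As a function of the phase, $(V_1,\dots,V_N)$ is constant on each of these arcs. Let $I$ be the arc that contains $\om'$. It suffices to find $r$ with $\om+r\rho\in I$.

Let $r_0$ be the first of the given integers. Choose consecutive Fibonacci numbers $p<q$ with $9N\le q\le18N$. They are coprime, and $|\rho-p/q|<q^{-2}$. The points $\om+r_0\rho+lp/q$, $0\le l<q$, are equally spaced with gap $1/q\le|I|/3$, so one of them lies in the closed middle third of $I$. The corresponding point $\om+(r_0+l)\rho$ is at distance less than $1/q$ from it, and hence lies in $I$.
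\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:key}]
We may assume $\|A\|=\|B\|=1$. Let $d=j'-j$ and $k=\lfloor(d-1)/(19N)\rfloor$. Since $k+1\ge d/(19N)$, it is enough to prove
\begin{equation}\label{eq:goal}
\|[\tau_t^n(A),B]\|\le16\,e^{2\eps t}\,2^{-k}.
\end{equation}
This is trivial for $k=0$, so let $k\ge1$. Fix $x\in\{j,j+1\}$.

\emph{Step 1: The resolvent.} Fix $E\in\R$, choose $\om'$ with $|g_{\om'}(N,z)|\le\eps^4$, and let $u=(H_n(\om)-z)^{-1}\de_x$. Put $m_l=j+1+19Nl$, so that $x\le m_0$ and $m_k\le j'\le n$. For $0\le l<k$, Lemma \ref{lm:recur} provides $r\in[m_l,m_l+18N)$ that satisfies \eqref{eq:copy}. As $r+N+1\le m_{l+1}$, Lemma \ref{lm:cross} gives
\[
\|\Pi_{m_{l+1}}u\|\le\eps|u(r)|\le\eps\|\Pi_{m_l}u\|.
\]
Iterating, we find that for every $E\in\R$,
\begin{equation}\label{eq:resolvent}
\|\Pi_{j'}(H_n-z)^{-1}\de_x\|\le\eps^k\|(H_n-z)^{-1}\de_x\|.
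\end{equation}

\emph{Step 2: The propagator.} By \eqref{eq:laplace} and Plancherel's theorem (compare \cite[Lemma 3.2]{KKL}), we have for every $m$
\[
2\pi\int_0^\infty e^{-2\eps s}\|\Pi_me^{-isH_n}\de_x\|^2\dd s=\int_\R\|\Pi_m(H_n-E-i\eps)^{-1}\de_x\|^2\dd E.
\]
We square \eqref{eq:resolvent}, integrate over $E$, and use this identity with $m=j'$ and with $m=1$. The result is
\[
\int_0^\infty e^{-2\eps s}\|\Pi_{j'}e^{-isH_n}\de_x\|^2\dd s\le\frac{\eps^{2k}}{2\eps}.
\]
By the Cauchy-Schwarz inequality,
\[
\int_0^{2t}\|\Pi_{j'}e^{-isH_n}\de_x\|\dd s\le\Big(\frac{e^{4\eps t}}{2\eps}\Big)^{1/2}\Big(\frac{\eps^{2k}}{2\eps}\Big)^{1/2}=\frac12e^{2\eps t}\eps^{k-1}.
\]
Lemma \ref{lm:reduction}(a) now bounds the commutator by $8e^{2\eps t}\eps^{k-1}$. Since $\eps\le\frac12$ and $k\ge1$, this proves \eqref{eq:goal}.
\end{proof}

The proof of Theorem \ref{thm:first} is complete.

\section{Proof that the Exponents Are Sharp}\label{sect:sharp}

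The remaining statements of Section 2 rest on a converse to Lemma \ref{lm:exist}.

\begin{lm}\label{lm:converse}
Let $\beta>0$, and suppose that every sufficiently small $\eps$ has a barrier length $N\le2\eps^{-\beta}$. Then $\al_u^+\le\beta$ at every phase.
\end{lm}

\begin{proof}
For large $t$, Lemma \ref{lm:reduction}(b) and Theorem \ref{thm:key} with $\eps=1/t$ give
\[
|\scp{\de_m}{e^{-itH}\de_1}|\le32e\cdot2^{-(m-1)/(38t^\beta)}\qquad(m\ge2).
\]
Summing the squares, we get $P(t^{\beta'}-1,t)\le Ct^\beta\exp(-ct^{\beta'-\beta})$ for every $\beta'>\beta$. This decays faster than every power of $t$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:phase}]
By Lemmas \ref{lm:exist} and \ref{lm:converse}, a number that exceeds $\al_u^+$ at one phase is at least $\al_u^+$ at every phase.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose that $\gamma>\al_u^+$, and let $d=j'-j$. Apply Theorem \ref{thm:first} with the exponent $\gamma$ and with $T=d^{1/\al-\kappa}\ge1$, so that $T^\gamma=d^{1-\kappa}$. Put $v=(2/\mu)^\al$. If $d\ge vt^\al$, then $t/T\le\mu d^\kappa/2$. Therefore
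\[
\|[\tau_t^n(A),B]\|\le32\|A\|\|B\|\,e^{-\mu d^\kappa/2},
\]
which implies $LR_\kappa(\al)$.

Conversely, suppose that $LR_\kappa(\al)$ holds at the phase $\om$. By Lemma \ref{lm:reduction}(b), we have $|\scp{\de_m}{e^{-itH}\de_1}|\le C_0e^{-cm^\kappa}$ for $m\ge2$ and $0\le t\le cm^{1/\al}$. Then \eqref{eq:gbound} gives
\[
|g_\om(m,z)|\le\eps^{-1}\big(C_0e^{-cm^\kappa}+e^{-c\eps m^{1/\al}}\big).
\]
Let $M=\eps^{-\al/(1-\al\kappa)}$, so that $\eps M^{1/\al}=M^\kappa$. After decreasing $c$, we obtain $|g_\om(m,z)|\le e^{-cM^\kappa}$ for all small $\eps$, all $E$ and all $m\ge M$.

Fix $\eta\in(0,\kappa)$, and put $N=\lceil M^{1-\kappa+\eta}\rceil$ and $k=\lceil M^{\kappa-\eta}\rceil$. Since $kN\ge M$, formula \eqref{eq:product} yields
\[
\prod_{l=0}^{k-1}|g_{\om+lN\rho}(N,z)|=|g_\om(kN,z)|\le e^{-cM^\kappa}.
\]
As $k\le2M^{\kappa-\eta}$, the smallest factor is at most $e^{-cM^\eta/2}$, which is less than $\eps^4$ for small $\eps$. So $N$ is a barrier length for $\eps$, and Lemma \ref{lm:converse} shows that
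\[
\al_u^+\le\frac{\al(1-\kappa+\eta)}{1-\al\kappa}.
\]
Letting $\eta\to0$ gives $\al_u^+\le\gamma$.
\end{proof}

\begin{rmk}
For $\kappa=1$, the theorem says that $LR(\al)$ with $0<\al<1$ forces $\al_u^+=0$. But $\al_u^+>0$ for all $\lam>0$; see \cite{DKL} and \cite[Section 2.3]{DLLY}. This confirms the negative part of Theorem \ref{thm:second} without Proposition \ref{prop:DL}.
\end{rmk}

\begin{proof}[Proof of Proposition \ref{prop:DT}]
Put $\beta_0=2\log\phi/\log\xi$. Since $\xi\ge3>\phi^2$, we have $\beta_0<1$. Let $H_\Z$ be the Fibonacci Hamiltonian on $\ell^2(\Z)$ with phase $0$. Theorem 2 of \cite{DT08} states that its upper transport exponent is at most $\beta_0$. That is, for every $\beta>\beta_0$, the sum $\sum_{|m|\ge t^\beta-1}|\scp{\de_m}{e^{-itH_\Z}\de_0}|^2$ decays faster than every power of $t$.

Let $\beta>\beta_0$, $N=\lceil\eps^{-\beta}\rceil$ and $u=(H_\Z-z)^{-1}\de_0$. The proof of Lemma \ref{lm:exist}, with a larger $p$, gives $|u(N)|\le\eps^6$ for all $E$ and all small $\eps$. As in \eqref{eq:tail}, we have $u(N)=-u(0)g_0(N,z)$. If $|E|\le2K$, the spectral theorem gives $|u(0)|\ge\operatorname{Im}u(0)\ge\eps/(9K^2+1)$, and so $|g_0(N,z)|\le C\eps^5$. If $|E|>2K$, the Neumann series gives $|g_0(N,z)|\le2^{-N}$. Thus $N$ is a barrier length for small $\eps$, and Lemma \ref{lm:converse} shows that $\al_u^+\le\beta$.
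\end{proof}

\section{Remark on Sturmian Fields}

The extension to other irrational frequencies $\rho\in(0,1)$ was left open in \cite{DLLY}. Theorem \ref{thm:first} holds for every $\rho$ with the following property: for each $\eta>0$ there is $c_\eta>0$ such that
\[
\operatorname{dist}(q\rho,\Z)\ge c_\eta q^{-1-\eta}\qquad\text{for all }q\ge1.
\]
Lebesgue almost every $\rho$ has this property.

Indeed, only Lemma \ref{lm:recur} depends on the value of $\rho$. The arcs in its proof now have length at least $c_\eta N^{-1-\eta}$. In place of a ratio of Fibonacci numbers, take the first continued fraction convergent $p/q$ of $\rho$ with $q\ge3N^{1+\eta}/c_\eta$. Consecutive denominators satisfy $q_{l+1}<1/\operatorname{dist}(q_l\rho,\Z)\le q_l^{1+\eta}/c_\eta$, so $q\le CN^{(1+\eta)^2}$. Lemma \ref{lm:recur} then holds with $q$ in place of $18N$, and Theorem \ref{thm:key} holds with $q+N$ in place of $19N$. Given $\al>\al_u^+$, choose $\beta>\al_u^+$ and $\eta>0$ with $\beta(1+\eta)^2\le\al$. The barrier length $N=\lceil\eps^{-\beta}\rceil$ from Lemma \ref{lm:exist} satisfies $q+N\le C\eps^{-\al}$, and \eqref{eq:main} follows as before.

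\end{document}
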